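\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical domains of the heat trace in the sphere]
{Critical domains of the Dirichlet heat trace and homogeneous hypersurfaces of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the domains of the round sphere $\mathbb S^n$ which are critical, at fixed volume and at all times, for the trace of the Dirichlet heat kernel. For $n\le 8$, we prove that a domain with connected boundary is critical if and only if its boundary is an orbit of a group of rotations. In any dimension, the boundary of a critical domain is isoparametric as soon as it has at most seven distinct principal curvatures at each point.

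The isoparametric condition is not sufficient: we exhibit isoparametric tubes in $\mathbb S^{15}$ which are not critical. The heat trace thus detects a lack of symmetry that the heat content does not see.
\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric problem for the Dirichlet heat trace
$$Y_\Omega(t)=\sum_{i\ge1}e^{-\lambda_i(\Omega)t}$$
contains the classical isoperimetric problem, in the limit $t\to0$, and the Faber--Krahn problem, in the limit $t\to\infty$. Luttinger \cite{L} showed that Euclidean balls maximize $Y_\Omega(t)$ at fixed volume for every $t$. In a Riemannian manifold, one is led to ask which domains are \emph{critical at all times}, that is, make $Y_\Omega(t)$ stationary under volume-preserving deformations for every $t>0$.

This question was first studied by El Soufi and Ilias \cite{EI}. In a space of constant curvature, they proved that the shape operator $A$ of the boundary of such a domain has constant $\tr A$, $\tr A^2$ and $\tr A^3$. Alexandrov's theorem then leaves only the geodesic balls in Euclidean space, hyperbolic space and the hemisphere. The whole sphere is different. It contains many embedded hypersurfaces of constant mean curvature, and every domain bounded by an orbit of a group of rotations is critical.

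For the heat content, the corresponding problem was solved by Savo \cite{S1,S2,S3}, following work of Shklover \cite{Sh}. In an analytic manifold the critical domains are exactly the isoparametric tubes, whether or not they are homogeneous. For the heat trace, the three conditions of \cite{EI} make the boundary isoparametric in $\mathbb S^n$ for $n\le4$. For larger $n$, drawing this conclusion from those conditions alone is a form of Chern's problem; see \cite{HXZ} for minimal hypersurfaces of $\mathbb S^5$.

Our main result (Theorem \ref{main}) is the following classification.

\medskip
\emph{For $n\le8$, a smooth domain of $\mathbb S^n$ with connected boundary is critical at all times if and only if its boundary is a homogeneous hypersurface. Any other smooth domain with connected boundary is critical for at most finitely many times.}
\medskip

This range includes examples with each of the possible numbers $1,2,3,4,6$ of distinct principal curvatures. The main step holds in every dimension: the functions $\tr A,\dots,\tr A^7$ are constant on the boundary of a critical domain (Theorem \ref{seven}). As in \cite{EI,S1}, we use the small time expansion. However, we need heat invariants of high order, which contain many terms in the derivatives of $A$, and we do not compute them. In Section 2 we show that, up to divergences and terms with no first variation at the relevant hypersurface, they are polynomials in the mean curvatures. Only one coefficient of each polynomial matters, and it is found by differentiating the heat invariants of the ball with respect to the dimension.

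Section 3 contains the classification and treats disconnected boundaries. In Section 4 we show that the analogue of Savo's theorem is false for the heat trace. The thin tubes in certain inhomogeneous isoparametric families of Ferus, Karcher and M\"unzner are not critical at all times (Theorem \ref{fkm}).

These results suggest that, in every dimension, the critical domains of $\mathbb S^n$ are those whose isometry group is transitive on the boundary. We do not prove this in full. It remains open for $n\ge9$ and, when the boundary is disconnected, for two explicit one-parameter families in $\mathbb S^5$ and $\mathbb S^7$.

\section{Variation formulae and heat invariants}

Throughout, $M$ has constant curvature $c$ and dimension $n=m+1\ge2$, and $\Omega\subset M$ is a connected, relatively compact open set with smooth nonempty boundary $\Sigma$. We denote by $\nu$ the outward unit normal, by $A=D\nu$ the shape operator, and by $\sigma_j$ the elementary symmetric functions of its eigenvalues $\kappa_1,\dots,\kappa_m$. We set $f_j=\tr A^j$. The Laplacian $\Delta$ is nonnegative.

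\subsection{First variations}
Let $(\phi_i)$ be an orthonormal basis of Dirichlet eigenfunctions. For a deformation $\Omega_\varepsilon$ with normal velocity $v$, Hadamard's formula gives (see \cite[Section 4]{EI})
\begin{equation}\label{had}
\frac{d}{d\varepsilon}Y_{\Omega_\varepsilon}(t)\Big|_{\varepsilon=0}
=t\sum_i e^{-\lambda_it}\int_\Sigma v\,(\partial_\nu\phi_i)^2 .
\end{equation}
Every $v$ of mean zero comes from a volume-preserving deformation \cite[Lemma 3.3]{EI}. Hence $\Omega$ is critical at all times if and only if
\begin{equation}\label{eig}
\sum_{\lambda_i=\lambda}(\partial_\nu\phi_i)^2\ \text{ is constant on $\Sigma$, for every eigenvalue $\lambda$.}
\end{equation}
This holds in particular when the isometry group of $\overline\Omega$ is transitive on $\Sigma$.

Let $\nabla$ be the connection of $\Sigma$. An \emph{invariant of weight $k$} is a linear combination of complete contractions of tensors
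\begin{equation}\label{mon}
c^{\,l}\,\nabla^{a_1}A\otimes\dots\otimes\nabla^{a_r}A,\qquad 2l+r+a_1+\dots+a_r=k .
\end{equation}
As $t\to0$, one has \cite{BG,G}
\begin{equation}\label{exp}
Y_\Omega(t)\sim(4\pi t)^{-n/2}\,\mathrm{vol}(\Omega)\sum_{i\ge0}\alpha_it^i
+(4\pi t)^{-m/2}\sum_{k\ge0}t^{k/2}\int_\Sigma P_k .
\end{equation}
Here the $\alpha_i$ are constants, $P_0=-1/4$, and $P_k$ is an invariant of weight $k$ whose coefficients depend only on $m$. Along a smooth deformation this expansion may be differentiated term by term, as in the proof of \cite[Theorem 4.2]{EI}.

\begin{lemma}\label{times}
If $\Omega$ is critical for infinitely many times, then every $\int_\Sigma P_k$ is stationary under volume-preserving deformations.
\end{lemma}

\begin{proof}
Fix such a deformation. The right side of \eqref{had}, divided by $t$, is a Dirichlet series which converges for $t>0$ and has infinitely many zeros. If they accumulate at a point of $(0,\infty]$, the series vanishes identically. Otherwise they accumulate at $0$. In both cases all coefficients of its expansion at $t=0$ vanish.
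\end{proof}

We shall also use Reilly's formula \cite{R}, in which $\sigma_0=1$ and $\sigma_{-1}=0$:
\begin{equation}\label{reilly}
\frac{d}{d\varepsilon}\int_{\Sigma_\varepsilon}\sigma_j\,\Big|_{\varepsilon=0}
=\int_\Sigma\big((j+1)\sigma_{j+1}-c\,(m-j+1)\sigma_{j-1}\big)v .
\end{equation}

\subsection{Reduction of the invariants}

\begin{definition}
A term of weight $k$ is \emph{negligible} if it is a complete contraction of $\nabla^af_i\otimes\nabla^bf_j\otimes S$, where $a,b\ge1$ and $S$ is a tensor of the form \eqref{mon}. An invariant of weight $k$ is \emph{reducible} if it is a linear combination of monomials in $c,f_1,\dots,f_k$, negligible terms, and divergences of vector fields obtained by contracting tensors of the form \eqref{mon}.
\end{definition}

In a negligible term of weight $k$ we have $i,j\le k$. Such a term therefore vanishes to second order along any deformation of a hypersurface on which $f_1,\dots,f_k$ are constant.

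\begin{proposition}\label{reduce}
Every invariant of weight $k\le6$ is reducible.
\end{proposition}

\begin{proof}
We argue by induction on the number $s=a_1+\dots+a_r$ of derivatives in \eqref{mon}. This number is even, so $s\in\{0,2,4\}$, and the case $s=0$ is clear.

By Codazzi's equation, $\nabla A$ is totally symmetric. By Gauss' equation, commuting two derivatives produces terms of the same weight with two derivatives fewer, and these are reducible by induction. We may thus treat every $\nabla^aA$ as totally symmetric. We may also integrate by parts. If $s>0$ and $r=1$ the term is a divergence, so we assume $r\ge2$.

\emph{The case $s=2$.} After an integration by parts, the term has two factors $\nabla A$ and at most two factors $A$. Suppose that two indices of one factor $\nabla A$ are joined to each other through a power of $A$. Then the same is true of the other factor, and the term is negligible, since
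$$\tr(A^a\nabla_iA)=\frac{\nabla_if_{a+1}}{a+1}.$$
Otherwise the term equals $F\,T_{abd}$, where $F$ is a monomial in $c$ and the $f_j$, $a+b+d\le2$, and, in a principal frame,
$$T_{abd}=\sum_{i,j,l}\kappa_i^a\kappa_j^b\kappa_l^d\,(\nabla_iA_{jl})^2 .$$
This expression is symmetric in $a,b,d$. For integers $p,q\ge0$, differentiating $f_{q+1}$ twice gives
\begin{equation}\label{hess}
\frac{(A^p)^{ij}\nabla_i\nabla_jf_{q+1}}{q+1}
=(A^p)^{ij}(A^q)^{hl}\nabla_i\nabla_jA_{hl}+\sum_{a+b=q-1}T_{pab}.
\end{equation}
By Codazzi's equation,
$$\dv A^p=\sum_{a+b=p-1}\frac{A^b\nabla f_{a+1}}{a+1}.$$
One integration by parts therefore turns $F$ times the left side of \eqref{hess} into negligible terms. The first term on the right of \eqref{hess} is symmetric in $p,q$, up to terms without derivatives. Exchanging $p$ and $q$ and subtracting, we find that
$$F\Big(\sum_{a+b=q-1}T_{pab}-\sum_{a+b=p-1}T_{qab}\Big)$$
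is reducible. For $(p,q)=(0,1)$, $(0,2)$, $(0,3)$, $(1,2)$, the bracket is
$$T_{000},\qquad 2T_{100},\qquad 2T_{200}+T_{110},\qquad 2T_{110}-T_{200}.$$
These four expressions span all the $T_{abd}$ with $a+b+d\le2$.

\emph{The case $s=4$.} Here $r=2$. Move all the derivatives onto one factor, and put $L=\tr\nabla^2$. By symmetry the term becomes $A^{ij}\nabla_i\nabla_jLf_1$ or $f_1L^2f_1$. Since $\dv A=\nabla f_1$, both differ by a divergence from the negligible term $-\langle\nabla f_1,\nabla Lf_1\rangle$.
\end{proof}

\begin{remark}
The cases $(p,q)=(0,1)$ and $(1,2)$ are the identities of Simons and of Peng and Terng \cite{PT}. In weight $7$, the argument gives only two relations among $T_{300}$, $T_{210}$ and $T_{111}$. This is the source of the restriction on the dimension in Theorem \ref{main}.
\end{remark}

\subsection{The leading coefficient}
By Proposition \ref{reduce} and Newton's identities, for $1\le k\le\min(6,m)$ we can write
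\begin{equation}\label{normal}
P_k=\gamma_k\sigma_k+Q_k(c,\sigma_1,\dots,\sigma_{k-1})+\text{negligible terms}+\text{a divergence},
\end{equation}
where $\gamma_k$ is a constant and $Q_k$ is a polynomial, homogeneous of weight $k$.

\begin{proposition}\label{nonzero}
For $1\le k\le\min(6,m)$ we have $\gamma_k\ne0$.
\end{proposition}

\begin{proof}
Let $p_k(j)$ be the value of $P_k$ on the boundary of the unit ball of $\mathbb R^{j+1}$. Taking the product with a flat torus, we see that it is also the value of $P_k$ on the cylinder $\mathbb S^j\times\mathbb R^{m-j}\subset\mathbb R^{m+1}$, for any $m\ge j$. On this cylinder $c=0$, $\nabla A=0$ and $\sigma_i=\binom ji$, so that
$$p_k(j)=\gamma_k\binom jk+Q_k\Big(0,\binom j1,\dots,\binom j{k-1}\Big),\qquad 0\le j\le m .$$
Since $m$ can be taken arbitrarily large, $p_k$ is a polynomial of degree at most $k$. For each $m\ge k$ the last equality is then an identity between polynomials in $j$. Every monomial of $Q_k(0,\cdot)$ has at least two factors, and each factor vanishes at $j=0$. Hence
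$$\gamma_k=(-1)^{k-1}k\,p_k'(0).$$

To compute $p_k'(0)$ we use the formula of Bordag, Kirsten and Dowker for the heat invariants of the ball \cite[Section 4]{BKD}. In our normalization it reads, for $j>k$,
\begin{equation}\label{bkd}
p_k(j)=\frac{h_{(k+1)/2}}{2\sqrt\pi\,(j-k)}-\frac{h_{k/2}}4
-\sum_{i=1}^kh_{(k-i)/2}\sum_{b=0}^i\frac{x_{i,b}}{\Gamma(b+\frac i2)}\Big(\frac{j-k+i}2\Big)_b ,
\end{equation}
where $(y)_b=y(y+1)\cdots(y+b-1)$, and the numbers $h_r$ and $x_{i,b}$ are as follows.

The heat kernel of $\Delta+(j-1)^2/4$ on $\mathbb S^j$ has the expansion $(4\pi t)^{-j/2}\sum h_rt^r$ on the diagonal, and $h_r=0$ if $r$ is not an integer. The square roots $\omega$ of the eigenvalues of this operator satisfy $\sum e^{-2\omega y}=2\cosh y\,(2\sinh y)^{-j}$. A Mellin transform gives
$$h_r(j)=\prod_{s=1}^r\frac{j+1-2s}2\cdot[y^{2r}]\Big(\cosh y\,\Big(\frac y{\sinh y}\Big)^j\Big),$$
where $[y^{2r}]$ denotes the Taylor coefficient. For $r=0,1,2,3$, the pairs $(h_r(0),h_r'(0))$ are therefore
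$$(1,0),\qquad\big(-\tfrac14,\tfrac13\big),\qquad\big(\tfrac1{32},-\tfrac1{10}\big),\qquad\big(-\tfrac1{384},\tfrac{377}{30240}\big).$$

The $x_{i,b}$ are the coefficients of the polynomials $D_i(z)=\sum_bx_{i,b}z^{i+2b}$ in Debye's expansion of the logarithm of the modified Bessel function. They are determined by $D_i(0)=0$, $D_1'=(1-5z^2)/8$ and
$$2D_{i+1}'=\big(z^2(1-z^2)D_i'\big)'+z^2(1-z^2)\sum_{l=1}^{i-1}D_l'D_{i-l}' .$$
The lists $(x_{i,0},\dots,x_{i,i})$ for $i=1,\dots,6$ are
\begin{gather*}
\big(\tfrac18,-\tfrac5{24}\big),\qquad
\big(\tfrac1{16},-\tfrac38,\tfrac5{16}\big),\qquad
\big(\tfrac{25}{384},-\tfrac{531}{640},\tfrac{221}{128},-\tfrac{1105}{1152}\big),\\
\big(\tfrac{13}{128},-\tfrac{71}{32},\tfrac{531}{64},-\tfrac{339}{32},\tfrac{565}{128}\big),\\
\big(\tfrac{1073}{5120},-\tfrac{50049}{7168},\tfrac{186821}{4608},-\tfrac{44899}{512},\tfrac{82825}{1024},-\tfrac{82825}{3072}\big),\\
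\big(\tfrac{103}{192},-\tfrac{405}{16},\tfrac{1677}8,-\tfrac{5389}8,\tfrac{65385}{64},-\tfrac{11805}{16},\tfrac{19675}{96}\big).
\end{gather*}

Both sides of \eqref{bkd} are rational in $j$, so we may differentiate at $j=0$. In each line below, the first summand comes from the two terms outside the sum, and the others from $i=k,k-2,\dots$ in turn:
\begin{align*}
\sqrt\pi\,p_1'(0)&=-\tfrac1{24}+\tfrac5{24}=\tfrac16,\\
p_2'(0)&=-\tfrac1{12}+\tfrac7{64}=\tfrac5{192},\\
\sqrt\pi\,p_3'(0)&=\tfrac{43}{2880}+\tfrac{14447}{60480}-\tfrac{67}{288}=\tfrac4{189},\\
p_4'(0)&=\tfrac1{40}+\tfrac{199}{1024}-\tfrac{163}{768}=\tfrac{109}{15360},\\
\sqrt\pi\,p_5'(0)&=-\tfrac{289}{241920}+\tfrac{6399721}{11531520}-\tfrac{156587}{241920}+\tfrac{131}{1280}=\tfrac{19}{2145},\\
p_6'(0)&=-\tfrac{377}{120960}+\tfrac{6343}{11520}-\tfrac{2741}{4096}+\tfrac{1287}{10240}=\tfrac{3085}{774144}.
\end{align*}
None of these numbers is zero.
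\end{proof}

The first four values agree with the coefficients of $\tr A^k$ in the general formulae of \cite{BG,BGKV}.

\section{Critical domains}

\subsection{The mean curvatures of the boundary}

\begin{theorem}\label{seven}
Let $\Omega$ be a domain in a space of constant curvature, of any dimension, which is critical for the heat trace at infinitely many times. Then $\tr A,\tr A^2,\dots,\tr A^7$ are constant on $\Sigma$.

If $\Sigma$ has at most seven distinct principal curvatures at each point, and in particular if $n\le8$, then each component of $\Sigma$ has constant principal curvatures.
\end{theorem}

\begin{proof}
By Lemma \ref{times} with $k=0$, the area of $\Sigma$ is stationary, so $\sigma_1$ is constant. Suppose that $\sigma_1,\dots,\sigma_k$ are constant on $\Sigma$, where $1\le k\le\min(6,m-1)$, and take the first variation of the integral of \eqref{normal}.

The divergence and the negligible terms do not contribute. The polynomial $Q_k$ may be replaced by its Taylor polynomial of degree one at the constant values of $\sigma_1,\dots,\sigma_{k-1}$, because the remainder is $O(\varepsilon^2)$. This Taylor polynomial is a linear combination of $\sigma_0,\dots,\sigma_{k-1}$ with constant coefficients. Formula \eqref{reilly} now gives
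$$\frac d{d\varepsilon}\int_{\Sigma_\varepsilon}P_k\,\Big|_{\varepsilon=0}
=\int_\Sigma\big((k+1)\gamma_k\sigma_{k+1}+C\big)v$$
for a constant $C$. By Lemma \ref{times}, this vanishes for all $v$ of mean zero. Since $\gamma_k\neq0$, the function $\sigma_{k+1}$ is constant. As $\sigma_j=0$ for $j>m$, we conclude that $\sigma_1,\dots,\sigma_7$ are constant, and hence so are $f_1,\dots,f_7$.

Now fix positive integers $n_1,\dots,n_g$ with $g\le7$, and consider the system
$$\sum_{i=1}^gn_iy_i^{\,j}=f_j,\qquad1\le j\le g .$$
Its Jacobian is a nonzero multiple of a Vandermonde determinant, so its solutions with distinct $y_i$ are isolated. Under the hypothesis of the second statement, the ordered list of principal curvatures thus takes at most countably many values. Being continuous, it is constant on each component.
\end{proof}

\subsection{Domains of the sphere}
We recall the facts that we need on isoparametric hypersurfaces; see \cite{M,CR}. A closed connected hypersurface of $\mathbb S^n$ with $g$ distinct constant principal curvatures is a level set of a function $\theta:\mathbb S^n\to[0,\pi/g]$, and $g\in\{1,2,3,4,6\}$. The two extreme level sets are the \emph{focal submanifolds}, of codimensions $m_1+1\geq2$ and $m_2+1\ge2$, and $\theta$ is the distance to the first one. The other level sets, called \emph{leaves}, are connected. Their mean curvature in the direction of increasing $\theta$ is
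$$H(\theta)=\frac g2\Big(m_1\cot\frac{g\theta}2-m_2\tan\frac{g\theta}2\Big).$$
One has $2m=g(m_1+m_2)$, and $m_1=m_2$ if $g$ is odd. The function $\cos g\theta$ is the restriction of a homogeneous polynomial of degree $g$.

A hypersurface is \emph{homogeneous} if it is an orbit of a connected subgroup of $SO(n+1)$; the parallel leaves are then orbits as well. The leaves are homogeneous if $g\le3$ (Cartan), if $g=4$ and $\min(m_1,m_2)=1$ (Takagi \cite{T}), and if $g=6$ and $m_1=m_2=1$ (Dorfmeister and Neher \cite{DN}). Since $2m=g(m_1+m_2)$, these cases cover all the families with $n\le8$.

\begin{theorem}\label{main}
Let $n\le8$ and let $\Omega\subset\mathbb S^n$ be a smooth domain with connected boundary. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is critical for the heat trace at all times;
\item[(ii)] $\Omega$ is critical for the heat trace at infinitely many times;
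\item[(iii)] $\partial\Omega$ is a homogeneous hypersurface.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Under (ii), the boundary is isoparametric by Theorem \ref{seven}, hence homogeneous since $n\le8$. Under (iii), the connected group which acts transitively on $\partial\Omega$ preserves $\Omega$, so \eqref{eig} holds.
\end{proof}

We turn to disconnected boundaries. By a \emph{balanced band} we mean a domain $\{|\theta-\frac\pi{2g}|<\delta\}$, with $0<\delta<\frac{\pi}{2g}$, in an isoparametric family with $m_1=m_2$.

\begin{theorem}\label{bands}
Let $\Omega\subset\mathbb S^n$ be critical at all times, and suppose that $\Sigma$ has at most seven distinct principal curvatures at each point. Then either $\Sigma$ is a connected isoparametric hypersurface, or $\Omega$ is a balanced band.
\end{theorem}

\begin{proof}
By Theorem \ref{seven}, a component $\Sigma_1$ of $\Sigma$ is a leaf of an isoparametric family. Let $\mathcal F$ be the union of the two focal submanifolds. By \eqref{eig}, the first eigenfunction $\phi_1$ has constant normal derivative. Let $\psi$ be the solution of
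$$\psi''+H\psi'+\lambda_1\psi=0\quad\text{on }(0,\pi/g)$$
for which $\psi(\theta)$ has the same Cauchy data as $\phi_1$ on $\Sigma_1$. By Holmgren's theorem, $\phi_1=\psi(\theta)$ near $\Sigma_1$. As $\mathcal F$ has codimension at least two, $\Omega\setminus\mathcal F$ is connected, and the equality extends to it by analyticity.

Thus $\psi(\theta)=0$ on $\Sigma\setminus\mathcal F$. It follows that $\theta$ takes at most countably many values on $\Sigma$, so every component of $\Sigma$ is a leaf. Since $\Omega$ is connected, either $\Sigma=\Sigma_1$ or $\Omega=\{\theta_1<\theta<\theta_2\}$ with $0<\theta_1<\theta_2<\pi/g$.

In the second case, $f_1$ and $f_2$ take the same values on the two components. Since $f_2=-H'-m$, this means that $H(\theta_1)=-H(\theta_2)$ and $H'(\theta_1)=H'(\theta_2)$. With $y_i=\tan(g\theta_i/2)$, these equations read
$$m_1=m_2\,y_1y_2,\qquad m_1=m_2\,(y_1y_2)^2 .$$
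Hence $y_1y_2=1$ and $m_1=m_2$. The first equality says that $\theta_1+\theta_2=\pi/g$.
\end{proof}

\begin{corollary}
For $n\in\{2,3,4,6,8\}$, a smooth domain of $\mathbb S^n$ is critical at all times if and only if its isometry group is transitive on its boundary. The same holds for $n=5$ and $n=7$, with the possible exception of the balanced bands with $g=4$ in $\mathbb S^5$ and with $g=6$ in $\mathbb S^7$.
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{bands}, only the balanced bands have to be considered. Their two boundary components are homogeneous. They are exchanged by the antipodal map if $g$ is odd, and by the exchange of the two factors if $g=2$. If $g=4$ or $g=6$, the relation $n-1=gm_1$ forces $n=5$ or $n=7$, respectively.
\end{proof}

\section{Applications to inhomogeneous isoparametric tubes}

Every domain of $\mathbb S^n$ bounded by a connected isoparametric hypersurface satisfies the conclusion of Theorem \ref{seven}, and is critical for the heat content at all times \cite{S3}. For the heat trace there is a further obstruction.

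\begin{proposition}\label{thin}
Let $N=\{\theta=0\}$ be a focal submanifold of positive dimension, and let $\Omega_R=\{\theta<R\}$. Suppose that $\Omega_R$ is critical at all times for a sequence of radii $R\to0$. Then the heat kernel of $N$ is constant on the diagonal, at each time.
\end{proposition}

\begin{proof}
Let $q$ be the codimension of $N$. We identify $\Omega_R$ with the normal disc bundle through $(x,\theta\xi)\mapsto x\cos\theta+\xi\sin\theta$, and we regard functions on $N$ as functions on $\Omega_R$. The vertical spaces are orthogonal to the horizontal spaces of the normal connection. The horizontal lift of $X\in T_xN$ has length $|(\cos\theta-\sin\theta\,S_\xi)X|$, where $S_\xi$ is the shape operator of $N$. The eigenvalues of $S_\xi$ do not depend on the unit normal $\xi$. Hence the volume element is $\rho(|y|)\,dy\,dv_N$, where $y=\theta\xi$ and $\rho(0)=1$.

Let $\psi(\theta)$ be the positive Dirichlet ground state of the form $\int|\nabla^Vu|^2\rho\,dy$ on a fibre, normalized by $\int\psi^2\rho\,dy=1$. It is a positive eigenfunction of $\Omega_R$, so its eigenvalue is $\lambda_1$. After rescaling, the fibre converges to the Euclidean unit ball. Thus both $\lambda_1$ and the spectral gap of the fibre are of order $R^{-2}$.

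Write $u=\psi w$, and let $\bar w$ be the average of $w$ on the fibres for the measure $\psi^2\rho\,dy$. This measure is invariant under parallel transport, so $d\bar w$ is the average of the horizontal differential of $w$. Therefore
\begin{equation}\label{form}
\begin{split}
\int_{\Omega_R}\big(|\nabla u|^2-\lambda_1u^2\big)&=\int_{\Omega_R}\psi^2|\nabla w|^2\\
&\ge(1-CR)\int_N|\nabla\bar w|^2+\frac1{CR^2}\int_{\Omega_R}\psi^2(w-\bar w)^2 .
\end{split}
\end{equation}
When $w=\bar w$, the left side is also at most $(1+CR)\int_N|\nabla\bar w|^2$. By the min-max principle, $\lambda_i-\lambda_1$ tends to the $i$-th eigenvalue $\mu_i$ of $N$. By \eqref{form} and compactness, along a subsequence we have $\|\phi_i-\psi e_i\|_{L^2}\to0$ for all $i$, where the $e_i$ are orthonormal on $N$ and $\int_N|\nabla e_i|^2\le\mu_i$. By induction on $i$, each $e_i$ is an eigenfunction for $\mu_i$.

Let $\chi$ be a smooth function of mean zero on $N$. It also has mean zero on $\partial\Omega_R$. We apply Rellich's identity
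$$\int_{\partial\Omega_R}\langle X,\nu\rangle(\partial_\nu\phi_i)^2
=\int_{\Omega_R}2\langle D_{\nabla\phi_i}X,\nabla\phi_i\rangle-(\dv X)\big(|\nabla\phi_i|^2-\lambda_i\phi_i^2\big)$$
to the field $X=\chi\,\theta\nabla\theta$. Up to $O(R)$, the tensor $DX$ is $\chi$ times the vertical projection. By the equality in \eqref{form}, the horizontal part of $\nabla\phi_i$ is bounded in $L^2$. Moreover,
$$\int_{\Omega_R}\chi\big(|\nabla\phi_i|^2-\lambda_i\phi_i^2\big)=-\int_{\Omega_R}\phi_i\langle\nabla\chi,\nabla\phi_i\rangle=O(R^{-1}).$$
It follows that
$$\frac R{2\lambda_1}\int_{\partial\Omega_R}\chi\,(\partial_\nu\phi_i)^2=\int_{\Omega_R}\chi\phi_i^2+O(R)\longrightarrow\int_N\chi e_i^2 .$$

Fix an eigenvalue $\mu$ of $N$, and sum over the indices with $\mu_i=\mu$. For small $R$, these indices correspond to a union of whole eigenspaces of $\Omega_R$, so the left side vanishes by \eqref{eig}. As $\chi$ is arbitrary, $\sum_{\mu_i=\mu}e_i^2$ is constant on $N$. This proves the proposition.
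\end{proof}

Let $\ell\ge2$, and write the points of $\mathbb R^{8\ell}$ as pairs $x=(a,b)$ of vectors with $\ell$ quaternionic entries. Set
$$N_\ell=\Big\{(a,b)\in\mathbb S^{8\ell-1}:\ \sum_ia_i\bar b_i=0\Big\}.$$
By \cite{FKM}, this is a focal submanifold of an inhomogeneous isoparametric family with $g=4$ and $(m_1,m_2)=(3,4\ell-4)$.

\begin{theorem}\label{fkm}
For every $\ell\ge2$ there is $R_0>0$ with the following property. For $0<R<R_0$, the tube of radius $R$ around $N_\ell\subset\mathbb S^{8\ell-1}$ has isoparametric boundary, but fails to be critical for the heat trace at some time.
\end{theorem}

\begin{proof}
On the diagonal, the coefficient of $t^2$ in the normalized heat expansion of a closed manifold with constant scalar curvature $s$ is
\begin{equation}\label{u2}
\tfrac1{360}\big(5s^2-2|\mathrm{Ric}|^2+2|\mathrm{Riem}|^2\big)
\end{equation}
(see \cite{G}). By Proposition \ref{thin}, it suffices to check that $s$ is constant on $N_\ell$ and that \eqref{u2} is not. We give the computation; the curvature of such submanifolds is studied in detail in \cite{TY}.

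The four real components of $2\sum a_i\bar b_i$ are $\langle E_\alpha x,x\rangle$, $0\le\alpha\le3$, where the $E_\alpha$ are anticommuting symmetric involutions, and
$$\langle E_0E_1E_2E_3x,x\rangle=\pm\eta,\qquad\eta=|a|^2-|b|^2 .$$
Since $\ell\ge2$, the function $\eta$ takes all values in $[-1,1]$ on $N_\ell$.

The vectors $E_\alpha x$ form an orthonormal normal frame of $N_\ell$, and the corresponding shape operators are $S_\alpha X=-(E_\alpha X)^\top$. For every unit normal $\xi$, the eigenvalues of $S_\xi$ are $1$, $-1$ and $0$, with multiplicities $4\ell-4$, $4\ell-4$ and $3$. In particular $\tr S_\alpha=0$, and the numbers $\tr S_\alpha S_\beta$ are constant.

The six unit vectors $e_{\alpha\beta}=E_\alpha E_\beta x$, $\alpha<\beta$, are tangent to $N_\ell$. Two different ones are orthogonal if they share an index, and have scalar product $\pm\eta$ otherwise. From $|S_\alpha X|^2=|X|^2-\sum_{\beta\ne\alpha}\langle X,E_\alpha E_\beta x\rangle^2$ we obtain
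$$W:=\sum_\alpha S_\alpha^2=4\,\mathrm{Id}-2\sum_{\alpha<\beta}e_{\alpha\beta}\otimes e_{\alpha\beta},
\qquad\tr W^2=\mathrm{const}+24\eta^2 .$$
Let $Z=\sum_{\alpha,\beta}\tr(S_\alpha S_\beta S_\alpha S_\beta)$. Averaging the constant $\tr S_\xi^4$ over the unit normals shows that $2\tr W^2+Z$ is constant.

By Gauss' equation, $\mathrm{Ric}=(\dim N_\ell-1)\,\mathrm{Id}-W$. Thus $s$ is constant, and
$$|\mathrm{Ric}|^2=\mathrm{const}+\tr W^2,\qquad
|\mathrm{Riem}|^2=\mathrm{const}-2Z=\mathrm{const}+4\tr W^2 .$$
Consequently \eqref{u2} equals $\mathrm{const}+\frac25\eta^2$, which is not constant.
\end{proof}

\end{document}
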